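\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Cong}{\operatorname{Cong}}

\title{Congruence growth of free semigroups and\\ the number of $r$-generated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The congruence growth of the free semigroup of rank $r\ge2$, or equivalently the number of $r$-generated semigroups of order $n$, is determined up to a factor $e^{o(n)}$. It is $((c+o(1))\,n/\ln n)^{(r-1)n}$, where $c$ is an explicit function of $n$ which oscillates periodically in $\ln n$. In particular the growth has strict type $n^n$, which disproves the conjecture of Bailey, Finn-Sell and Snocken that it is exponential. Nilpotent semigroups alone satisfy the same estimate. We also describe a typical $r$-generated semigroup: nearly all of its relations take their values in a set of about $(1-1/r)\,n/\ln n$ elements, which the generators multiply, on either side, to a single element.
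\end{abstract}

\section{Introduction}

Counting the finite quotients of a free object amounts to counting finite structures with a bounded number of generators. For groups this is one of the main themes of subgroup growth \cite{LS}. A counting function has \textbf{strict type} $g(n)$ if the logarithm of its partial sums lies between two positive multiples of $\ln g(n)$ for large $n$. In a free group of finite rank $r\ge2$:
\begin{enumerate}
\item the number of subgroups of index $n$ has strict type $n^n$ \cite[Cor.~2.2]{LS};
\item the number of normal subgroups of index $n$ has strict type $n^{\ln n}$ \cite[Cor.~2.8]{LS}.
\end{enumerate}
The upper bound in (2) is Lubotzky's theorem \cite{Lub}, following work of Mann \cite{Mann}, that there are only $n^{O(\ln n)}$ groups of order $n$ with $r$ generators.

Bailey, Finn-Sell and Snocken \cite{BFS} began the corresponding study of the free semigroup $FS_r$. Let $\Cong_n(FS_r)$ be the set of two-sided congruences with $n$ classes, let $a_n^C(FS_r)$ be its size, and let $f(n,r)$ be the number of isomorphism types of semigroups of order $n$ that can be generated by $r$ elements. A homomorphism is determined by the images of the generators, so
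\begin{equation}\label{eq:f}
f(n,r)\le a_n^C(FS_r)\le n^rf(n,r).
\end{equation}
They proved that these numbers grow at least exponentially for $r\ge2$. On the evidence of computed values they conjectured that the growth is also at most exponential \cite[Question~7.3]{BFS}. The computations have since been extended in \cite{ACMT}, but we know of no later asymptotic bounds.

In this paper we find the growth up to a subexponential factor. Write
\begin{equation}\label{eq:alpha}
n=r+r^2+\dots+r^{k-1}+\alpha r^k,\qquad k\ge1,\quad 0\le\alpha<1,
\end{equation}
and put
\[
I(\alpha)=\beta\ln\frac1\beta\quad\text{where }\beta=\max\{\alpha,1-\alpha\},\qquad\qquad
\psi(\alpha)=\frac{r\,I(\alpha)}{1+(r-1)\alpha}.
\]
Our main result, Theorem \ref{thm:main}, is that for every fixed $r\ge2$,
\begin{equation}\label{eq:main}
a_n^C(FS_r)=\left(\frac{r-1}{e\,r^{1+\psi(\alpha)}}\cdot\frac{n}{\ln n}\right)^{(r-1)n}\exp\left(O\left(\frac{n(\ln\ln n)^2}{\ln n}\right)\right),
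\end{equation}
and that the same formula holds for $f(n,r)$. Thus congruences on a free semigroup have the growth type of all subgroups of a free group, rather than that of the normal subgroups.

It is easy to see why the conjecture fails. Identify all words of length greater than $k$, and partition the words of length $k$ into about $r^k/k$ classes in any way. This gives $n^{(r-1-o(1))n}$ congruences with $n\sim r^k/(r-1)$ classes. The idea of choosing products freely inside a set of annihilating elements is that of Kleitman, Rothschild and Spencer \cite{KRS}, who used it with an unrestricted number of generators. The work lies in showing that no other kind of semigroup is substantially more numerous, and in finding the best shape for the construction when $n$ falls between two complete levels of words.

After recalling normal forms and rewriting rules, we solve the second of these problems in Section \ref{sec:boundary}. The number of rules is governed by the boundary of the set of normal forms in the de Bruijn graphs, and the least possible boundary accounts for the function $\psi$.

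We then turn to the first problem. As in \cite{Mann,Lub}, the upper bound comes from counting short presentations. In Section \ref{sec:overlap} we use overlaps between rules to show that, outside a negligible family of congruences, the rules take few values, and that nearly every rule which extends a frequent value by one letter is redundant. Matching lower and upper bounds follow in Section \ref{sec:growth}.

Finally, in Section \ref{sec:typical}, we show that all but an exponentially small proportion of $r$-generated semigroups of order $n$ resemble those in the construction.

\section{Preliminaries}

Throughout, $r\ge2$ is fixed and $n$ is large. Implied constants depend only on $r$. We write
\[
N=(r-1)n,\qquad \mu=\frac{n\ln\ln n}{\ln n},\qquad\text{so that}\quad n^{\mu}=(\ln n)^n .
\]
A set of size $O(n)$ has $e^{O(\mu\ln\ln n)}$ subsets of size $O(\mu)$.

Let $X$ be an alphabet of $r$ letters, so that $FS_r=X^+$. Let $X^*=X^+\cup\{\epsilon\}$, where $\epsilon$ is the empty word, and let $X^j$ be the set of words of length $j$. Words are compared in the \textbf{shortlex order}, which is a well-order compatible with multiplication on both sides. For $w\in X^+$, let $\pre(w)$ and $\suf(w)$ be obtained from $w$ by deleting its last and its first letter respectively. For a finite set $E\subseteq X^*$ define
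\begin{align*}
\ext E&=\{w\in X^+\mid \pre(w)\in E,\ \suf(w)\in E\},\\
\partial E&=\{w\in X^+\mid \pre(w)\in E,\ \suf(w)\notin E\},\\
\partial' E&=\{w\in X^+\mid \pre(w)\notin E,\ \suf(w)\in E\}.
\end{align*}
We call $\partial E$ the \textbf{boundary} of $E$. Counting $EX$ and $XE$ gives
\begin{equation}\label{eq:ext}
|\ext E|+|\partial E|=r|E|=|\ext E|+|\partial'E|.
\end{equation}

A finite non-empty set $F\subseteq X^*$ is \textbf{factor closed} if it contains every factor of each of its words, including $\epsilon$. In that case $F^+=F\setminus\{\epsilon\}$ is contained in $\ext F$, and we call the words of $M=\ext F\setminus F$ the \textbf{rules} of $F$. They are the words outside $F$ whose proper factors all lie in $F$, so every word outside $F$ has a rule as a factor. By \eqref{eq:ext},
\begin{equation}\label{eq:rules}
|M|=(r-1)|F|+1-|\partial F|.
\end{equation}

Given $\rho\in\Cong_n(FS_r)$, let $F$ consist of $\epsilon$ and the least word of each $\rho$-class. Then $F$ is factor closed, $|F^+|=n$, and $|M|=N+r-|\partial F|$. The \textbf{value} $\phi(u)\in F^+$ of a rule $u$ is the least word of its class, so $\phi(u)<u$. This is the standard reduced rewriting system for $\rho$; see \cite{BO}. By the congruence \textbf{generated} by a set $R\subseteq M$ we mean the one generated by the pairs $(u,\phi(u))$ with $u\in R$.

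\begin{lemma}\label{lem:gen}
Let $\theta$ be the congruence generated by $R\subseteq M$. If every rule outside $R$ is $\theta$-equivalent to a smaller word, then $\theta=\rho$. In particular $\rho$ is determined by $F$ and $\phi$.
\end{lemma}

\begin{proof}
Every rule, and hence every word outside $F$, is $\theta$-equivalent to a smaller word. By induction every word of $X^+$ is $\theta$-equivalent to a word of $F^+$. So $\theta$ has at most $n$ classes, and it is contained in $\rho$.
\end{proof}

\begin{lemma}\label{lem:countF}
There are $e^{O(n)}$ factor closed sets $F$ with $|F|=n+1$. Those with $|\partial F|=O(\mu)$ number $e^{O(\mu\ln\ln n)}$.
\end{lemma}

\begin{proof}
Fix a letter $g$ and put $w^*=\suf(w)g$. List $X^+$ by increasing length, and within each length by decreasing length of the final run of $g$'s. If $w$ is not a power of $g$, then $\suf(w)$ and $w^*$ are decided before $w$ when we run through this list.

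Record the largest $i\le n$ with $g^i\in F$. Then, for each $w$ in turn that is not a power of $g$ and has $\suf(w)\in F$, record the bit $1$ if exactly one of $w,w^*$ lies in $F$, and $0$ otherwise. Pad the string with zeros to length $r(n+1)$. The record determines $F$, because $w\notin F$ whenever $\suf(w)\notin F$. If the bit of $w$ is $1$ then $wg\in\partial F\cup\partial'F$, so there are at most $2|\partial F|$ ones.
\end{proof}

\section{Boundaries}\label{sec:boundary}

By \eqref{eq:rules}, a factor closed set has many rules when its boundary is small. In this section we find how small the boundary can be. If $B\subseteq X^j$, then $\partial B$ is the set of edges leaving $B$ in the de Bruijn graph on $X^j$. In general $\partial E$ is the disjoint union of the sets $\partial(E\cap X^j)$.

The function $I$ is symmetric about $1/2$, and it is concave and decreasing on $[1/2,1]$ with slope at least $-1$. Hence it is concave and $1$-Lipschitz on $[0,1]$, with $I(0)=I(1)=0$ and $I(\alpha)\le\alpha$. With $k$ and $\alpha$ as in \eqref{eq:alpha}, put
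\[
D(n)=r^kI(\alpha),\qquad \Delta=\frac{rD(n)}{k}.
\]
Then $D$ is $1$-Lipschitz in $n$, and $\Delta=O(n/\ln n)$. Since $N+r=r^k(1+(r-1)\alpha)$ and $k=\log_rn+O(1)$, we have
\begin{equation}\label{eq:Delta}
\Delta\ln n=N\psi(\alpha)\ln r+O(n/\ln n).
\end{equation}

We need two lemmas about a single level. The induction in the first is the one behind the local lemma of Erd\H{o}s and Lov\'asz \cite{EL}; see also Shearer \cite{She}.

\begin{lemma}\label{lem:iso}
Let $B\subseteq X^j$. Then
\begin{enumerate}
\item $|\partial B|\ge r^{j+1}I(|B|/r^j)/(j+1)$;
\item $|\partial B|\ge (r|B|/t)(1-|B|/r^t)$ for every integer $t$ with $1\le t\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $0<|B|<r^j$, the other cases being trivial. Let $x_1,x_2,\dots$ be independent uniformly random letters and let $W_i=x_i\cdots x_{i+j-1}$. Let $A_i$ be the event that $W_i\in B$ and $W_{i+1}\notin B$. It has probability $q=|\partial B|/r^{j+1}$.

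(1) Let $P_L$ be the probability that none of $A_1,\dots,A_L$ occurs, with $P_L=1$ for $L\le0$. Since $A_L$ is independent of $A_1,\dots,A_{L-j-1}$ jointly, we have $P_L\ge P_{L-1}-qP_{L-j-1}$. Suppose that $0<\theta<1$ and $q\le\theta^j(1-\theta)$. Then $P_L\ge\theta P_{L-1}$ for all $L$. Indeed, by induction $P_{L-j-1}\le\theta^{-j}P_{L-1}$, and so $P_L\ge(1-q\theta^{-j})P_{L-1}\ge\theta P_{L-1}$.

Let $\beta$ be the larger of $|B|/r^j$ and $1-|B|/r^j$. If none of $A_1,\dots,A_{hj}$ occurs, then the indicators of membership of $B$ for the independent words $W_1,W_{j+1},\dots,W_{hj+1}$ form a non-decreasing sequence. There are $h+2$ such sequences, so
\[
\theta^{hj}\le P_{hj}\le(h+2)\beta^{h+1}.
\]
Letting $h\to\infty$ gives $\theta^j\le\beta$. Consequently $q>\theta^j(1-\theta)$ whenever $\beta^{1/j}<\theta<1$, and in the limit $q\ge\beta(1-\beta^{1/j})$. Finally, $\sigma=\ln(1/\beta)$ is at most $1$, so $1-e^{-\sigma/j}\ge\sigma/(j+\sigma)\ge\sigma/(j+1)$.

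(2) Given $W_1$, the word $W_{t+1}$ is uniform on a set of $r^t$ words. So the probability that $W_1\in B$ and $W_{t+1}\notin B$ is at least $(|B|/r^j)(1-|B|/r^t)$. This event implies one of $A_1,\dots,A_t$, so its probability is at most $tq$.
\end{proof}

For the converse we use words that avoid prescribed factors, as Feldmann, Monien, Mysliwietz and Tsch\"oke did to bisect de Bruijn graphs \cite{FMMT}.

\begin{lemma}\label{lem:markers}
For all large $j$ and every integer $b$ with $0\le b\le r^j$, there is $B\subseteq X^j$ with $|B|=b$ and
\[
|\partial B|\le\frac{r^{j+1}}{j}\left(I(b/r^j)+O\left(\frac{\ln j}{j}\right)\right).
\]
\end{lemma}

\begin{proof}
Since $\partial(X^j\setminus B)=\partial'B$, we may assume that $\beta=b/r^j\ge1/2$. Let $\ell=\lceil3\log_rj\rceil$. For $Z\subseteq X^\ell$, let $\beta_i$ be the proportion of words of length $i$ that avoid $Z$, meaning that they have no factor in $Z$. Adding a word to $Z$ lowers $\beta_j$ by at most $jr^{-\ell}\le j^{-2}$, so we can choose $Z$ with $\beta\le\beta_j\le\beta+j^{-2}$. Let $B_0$ be the set of words of length $j$ avoiding $Z$, and put $\delta_i=\beta_i-\beta_{i+1}$. Thus $\delta_i$ is the proportion of words of length $i+1$ in which the first factor from $Z$ ends at the last letter, and $|\partial B_0|=r^{j+1}\delta_j$.

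Considering disjoint blocks of length $2\ell$ gives $\beta_{2\ell}^{\lfloor j/2\ell\rfloor}\ge\beta_j\ge1/2$, so $1-\beta_{2\ell}=O(\ell/j)$. Let $\ell\le i<j$. Cutting a word after $j-i$ letters gives
\[
\delta_j\le\beta_{j-i}\delta_i\qquad\text{and}\qquad\beta_{j-i}\beta_i\le\beta_j+(1-\beta_{2\ell}).
\]
The second inequality holds because a factor from $Z$ that crosses the cut lies in a fixed block of at most $2\ell$ letters. As $\delta_i/\beta_i\le\ln(\beta_i/\beta_{i+1})$, it follows that
\[
\delta_j\le(\beta_j+O(\ell/j))\ln(\beta_i/\beta_{i+1}).
\]
Summing over $i$ yields $(j-\ell)\delta_j\le I(\beta)+O(\ell/j)$. To obtain $B$, delete at most $r^j/j^2$ words from $B_0$. Each deletion increases the boundary by at most $r$.
\end{proof}

We now combine the levels. In the lower bound we must allow for the removal of an arbitrary small set, which need not leave a factor closed set.

\begin{propn}\label{prop:boundary}
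\begin{enumerate}
\item If $F$ is factor closed, $|F|=n+1$, and $T\subseteq F$ has size $O(\mu)$, then $|\partial(F\setminus T)|\ge\Delta-O(\mu/\ln n)$.
\item For every integer $m$ with $0\le m\le\mu$ there is a factor closed set $F$ with $|F|=n-m$ and $|\partial F|\le\Delta+O(\mu/\ln n)$.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Put $\alpha_j=|F\cap X^j|/r^j$. This sequence is non-increasing, since $F$ is closed under prefixes. We first show that
\begin{equation}\label{eq:levels}
\sum_{j\ge0}r^jI(\alpha_j)\ge D(n).
\end{equation}
We may assume that $\alpha>0$. From $\sum_jr^j\alpha_j=1+r+\dots+r^{k-1}+\alpha r^k$ we obtain
\[
\sum_{j\ge k}r^j\alpha_j\ge\alpha r^k\qquad\text{and}\qquad\sum_{j\le k}r^j(1-\alpha_j)\ge(1-\alpha)r^k.
\]
If $\alpha_k\le\alpha$, then concavity gives $I(\alpha_j)\ge\alpha_jI(\alpha)/\alpha$ for all $j\ge k$, and we use the first inequality. Otherwise $I(\alpha_j)\ge(1-\alpha_j)I(\alpha)/(1-\alpha)$ for all $j\le k$, and we use the second. This proves \eqref{eq:levels}.

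Let $E_j=(F\setminus T)\cap X^j$ and $t=k+1+\lceil\log_rk\rceil$, so that $|E_j|\le r^{k+1}\le r^t/k$. Apply Lemma \ref{lem:iso}(1) when $j<t$ and Lemma \ref{lem:iso}(2) when $j\ge t$. In both cases
\[
|\partial E_j|\ge\frac rt\left(1-\frac1k\right)r^jI(|E_j|/r^j).
\]
Since $I$ is $1$-Lipschitz, summing and using \eqref{eq:levels} gives $|\partial(F\setminus T)|\ge(r/t)(1-1/k)(D(n)-|T|)$. The result follows from $D(n)=O(n)$ and $t=k+O(\ln k)$.

(2) Write $n'=n-m-1$ in the form \eqref{eq:alpha}, with parameters $k'\in\{k-1,k\}$ and $\alpha'$. Let $F$ consist of all words of length less than $k'$ together with a set $B\subseteq X^{k'}$ of size $\alpha'r^{k'}$ given by Lemma \ref{lem:markers}. Then $F$ is factor closed and
\[
|\partial F|=|\partial B|\le rD(n')/k'+O(n\ln k/k^2).
\]
Now use $|D(n')-D(n)|\le m+1$.
\end{proof}

\section{Overlaps}\label{sec:overlap}

Let $F$ be factor closed with $|F|=n+1$. An \textbf{overlap} is a pair $(u,v)$ of distinct rules of the form $u=ax$, $v=xb$, where $a,b\in X$ and $x\in X^*$. Each rule belongs to at most $2r$ overlaps. So any family of $h$ overlaps contains at least $h/4r$ that are pairwise \textbf{disjoint}, that is, have no rule in common.

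If $F$ and $\phi$ come from a congruence, the \textbf{equation} of the overlap $(ax,xb)$ is the pair of words
\[
\phi(ax)\,b,\qquad a\,\phi(xb).
\]
Both are equivalent to $axb$ under the congruence generated by the two rules. These equations are among the critical pairs of rewriting theory \cite{BO}.

A rule $u$ is \textbf{regular} if it has every possible overlap, that is, if the words $\suf(u)b$ and $a\pre(u)$ are rules different from $u$ for all $a,b\in X$.

\begin{lemma}\label{lem:regular}
At most $2(r+1)|\partial F|+r$ rules are not regular.
\end{lemma}

\begin{proof}
Suppose that $u$ is a rule and $\suf(u)b$ is not. Then either $\suf(u)b\in F$, in which case $ub\in\partial'F$, or else $\suf(u)b\in\partial F$. A word of $\partial'F$ arises in this way from at most one rule, and a word of $\partial F$ from at most $r$. The case of $a\pre(u)$ is symmetric. Finally, $\suf(u)b=u$ or $a\pre(u)=u$ only if $u$ is a power of a letter, and each letter has at most one power that is a rule.
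\end{proof}

\begin{lemma}\label{lem:pairs}
Fix $F$, and for each overlap $o$ fix a set $\Pi_o\subseteq F^+\times F^+$ of size at most $n^{3/2}$. The number of maps $\phi:M\to F^+$ such that $(\phi(u),\phi(v))\in\Pi_o$ for at least $h$ overlaps $o=(u,v)$ is at most $e^{O(n)}n^{N-h/8r}$.
\end{lemma}

\begin{proof}
Among these overlaps choose $h'=\lceil h/4r\rceil$ that are pairwise disjoint. There are at most $2^{r|M|}$ possible choices, and each allows at most $(n^{3/2})^{h'}n^{|M|-2h'}$ maps. Now use $|M|\le N+r$.
\end{proof}

Call a family of congruences in $\Cong_n(FS_r)$ \textbf{negligible} if it has at most
\[
e^{O(n)}n^{N-r\mu}=e^{O(n)}n^N(\ln n)^{-rn}
\]
members. For a congruence $\rho$, let $Y=\phi(M)$ be the set of values of its rules.

\begin{propn}\label{prop:values}
Outside a negligible family, $|\partial F|\le r\mu$ and $|Y|=O(\mu)$.
\end{propn}

\begin{proof}
For a given $F$ there are at most $n^{|M|}=n^{N+r-|\partial F|}$ congruences. By Lemma \ref{lem:countF}, those with $|\partial F|>r\mu$ are negligible.

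Call an overlap $(u,v)$ degenerate if the two words of its equation are equal, or if one of them is $u$ or $v$. For a given overlap, at most $5n$ pairs $(\phi(u),\phi(v))$ make it degenerate. By Lemmas \ref{lem:countF} and \ref{lem:pairs}, the congruences with more than $8r^2\mu$ degenerate overlaps are negligible. Let $\rho$ belong to neither of these two families.

Fix a letter $g$. By Lemma \ref{lem:regular}, for all but $O(\mu)$ words $y\in Y$ we can choose a non-degenerate overlap $o_y=(u,\suf(u)g)$ with $\phi(u)=y$. Its equation contains the word $yg$. Draw an arrow $y\to y'$ if a word in the equation of $o_y$ is one of the two rules of $o_{y'}$. There are no loops, and every out-degree is at most $4r$. Every subgraph therefore has a vertex of total degree at most $8r$, and a greedy choice gives a set $Y'$ containing no arrow, with
\[
|Y'|\ge\frac{|Y|-O(\mu)}{8r+1}.
\]

Consider the graph whose edges are the equations of the overlaps $o_y$ with $y\in Y'$, and whose vertices are the words in these equations. It has at least $|Y'|$ vertices, and each component has at least two. So at least $|Y'|/2$ vertices are not the least word of their component. Such a vertex is not in $F$, since each component lies in a $\rho$-class. It does lie in $FX\cup XF$, so it is a rule or belongs to $\partial F\cup\partial'F$. Let $K$ be the set of those that are rules. Then $|K|\ge|Y'|/2-2r\mu$.

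By the choice of $Y'$, the rules of each $o_y$ with $y\in Y'$ lie in $M\setminus K$. The congruence generated by $M\setminus K$ therefore identifies the words of each component, and by Lemma \ref{lem:gen} it equals $\rho$. So $\rho$ is determined by $F$, $K$ and the values of the rules in $M\setminus K$. If $|Y|$ exceeds a sufficiently large constant multiple of $\mu$, then $|K|\ge r\mu$, and there are at most $e^{O(n)}n^{N-r\mu}$ such descriptions.
\end{proof}

We next single out the values that are heavily constrained by the overlaps.

\begin{defn}
Let $V=YX\cup XY$. An overlap is \textbf{clean} if neither of its rules lies in $V$. Let $G$ be the graph on $V$ whose edges are the equations of the clean overlaps. A component of $G$ is \textbf{large} if it has at least $\sqrt n$ vertices, and \textbf{small} otherwise. Let $T$ be the set of $y\in Y$ such that $yb$ and $ay$ lie in large components for all $a,b\in X$.
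\end{defn}

\begin{propn}\label{prop:tame}
There is a constant $C$, depending only on $r$, such that outside a negligible family
\begin{equation}\label{eq:tame}
|\partial F|\le C\mu,\qquad|Y|\le C\mu,\qquad|\{u\in M\mid\phi(u)\notin T\}|\le C\mu.
\end{equation}
\end{propn}

\begin{proof}
We may assume the conclusions of Proposition \ref{prop:values}, so that $|V|=O(\mu)$. Then all but $O(\mu)$ rules are regular and belong only to clean overlaps. Let $u$ be such a rule, and suppose that $y=\phi(u)\notin T$. Some word $yb$ or $ay$ lies in a small component. It occurs in the equation of the clean overlap $(u,\suf(u)b)$ or $(a\pre(u),u)$ respectively, so both words of that equation lie in one small component. Hence if $q$ rules have values outside $T$, then at least $q/2-O(\mu)$ overlaps have their equation inside a small component.

There are $e^{O(n)}$ choices for $F$ and $Y$, and at most $|V|^{|V|}=n^{O(\mu)}$ choices for the partition of $V$ into components. Having made them, for $o=(ax,xb)$ let $\Pi_o$ be the set of pairs $(y,y')$ such that $yb$ and $ay'$ lie in the same part of size less than $\sqrt n$. Then $|\Pi_o|\le n^{3/2}$. By Lemma \ref{lem:pairs}, the number of congruences under consideration with $q>C\mu$ is at most
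\[
e^{O(n)}n^{N+O(\mu)-C\mu/16r},
\]
where the implied constants do not depend on $C$. This is negligible when $C$ is large enough.
\end{proof}

We fix such a $C$, and call a congruence \textbf{tame} if it satisfies \eqref{eq:tame}.

\section{Congruence growth}\label{sec:growth}

Put
\[
m_0=\frac{N}{r\ln n},\qquad H(n)=N\ln m_0-N-\Delta\ln n .
\]
By \eqref{eq:Delta}, formula \eqref{eq:main} says precisely that $\ln a_n^C(FS_r)=H(n)+O(\mu\ln\ln n)$. Note that $H(n)=N\ln n-N\ln\ln n+O(n)$. Since $N=(r-1)n$, a negligible family has at most $e^{H(n)-n}$ members for large $n$.

\subsection{Lower bound}

Recall that a semigroup is \textbf{nilpotent} if all sufficiently long products are equal.

\begin{thm}\label{thm:lower}
At least $e^{H(n)-O(\mu)}$ congruences in $\Cong_n(FS_r)$ have a nilpotent quotient.
\end{thm}

\begin{proof}
Let $m=\lceil m_0\rceil$, let $F$ be given by Proposition \ref{prop:boundary}(2), and let $M$ be its set of rules. Choose a partition of $M$ into $m$ blocks. Partition $X^+$ into these blocks, the $n-m-1$ singletons of $F^+$, and the set $Z=X^+\setminus\ext F$. If $w\in M\cup Z$ and $a\in X$, then $wa$ and $aw$ lie in $Z$. So this partition is a congruence with $n$ classes. Its quotient is nilpotent, because $Z$ contains all long words.

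There are at least $m^{|M|-m}$ partitions of $M$, as we see by putting $m$ fixed rules in different blocks and distributing the others freely. By \eqref{eq:rules},
\[
(|M|-m)\ln m=(N-rm+1-|\partial F|)\ln m\ge N\ln m_0-(rm+|\partial F|)\ln n\ge H(n)-O(\mu).\qedhere
\]
\end{proof}

\subsection{Upper bound}

Let $\rho$ be tame and put $m=|T|$. Then $1\le m\le C\mu$, the first inequality holding because $|M|>C\mu$. Let $R$ be obtained from $M$ by deleting every rule in $TX\cup XT$ that is not the least word of its component of $G$.

\begin{lemma}\label{lem:R}
The set $R$ generates $\rho$, and $|R|\le N-rm-\Delta+O(\mu/\ln n)$.
\end{lemma}

\begin{proof}
The deleted rules lie in $V$, so both rules of every clean overlap lie in $R$. The congruence generated by $R$ therefore identifies the words of each component of $G$, and Lemma \ref{lem:gen} applies.

Let $E=F\setminus T$. The sets $R$ and $F^+$ are disjoint subsets of $\ext F$. Suppose that $w\in R\cup F^+$ is not in $\ext E$. Then $w\in TX\cup XT$, so $w$ lies in a large component of $G$. It is the least word of that component: for $w\in R$ this is the definition of $R$, while a word of $F^+$ is least in its whole $\rho$-class. There are at most $|V|/\sqrt n\le\sqrt n$ large components. Hence, by \eqref{eq:ext},
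\[
|R|+n\le|\ext E|+\sqrt n=r(n+1-m)-|\partial E|+\sqrt n .
\]
Now apply Proposition \ref{prop:boundary}(1).
\end{proof}

Let $R'=\{u\in R\mid\phi(u)\notin T\}$, and call $\tau=(F,Y,T,R,R')$ the \textbf{type} of $\rho$. Let $\Omega_\tau$ be the set of all maps $R\to F^+$ that send $R\setminus R'$ into $T$. By Lemma \ref{lem:R}, restricting $\phi$ to $R$ is an injection from the tame congruences of type $\tau$ into $\Omega_\tau$.

\begin{lemma}\label{lem:types}
There are $e^{O(\mu\ln\ln n)}$ types of tame congruences. For each of them, with $\xi=m/m_0$,
\[
\ln|\Omega_\tau|\le H(n)-\min\{N(\xi-1-\ln\xi),\,n\}+O(\mu\ln\ln n).
\]
\end{lemma}

\begin{proof}
The choices for $F$ are counted by Lemma \ref{lem:countF}. Each of $Y$, $T$, $M\setminus R$ and $R'$ is a subset of size $O(\mu)$ of $F$ or of $M$. This proves the first statement.

We have $|\Omega_\tau|=m^{|R|}(n/m)^{|R'|}$, where $|R|\le N+r$ and $|R'|\le C\mu$. If $m\le n/(\ln n)^3$, then
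\[
|\Omega_\tau|\le n^{C\mu}m^{N+r-C\mu}\le n^{N+r}(\ln n)^{-3(N-C\mu)}\le e^{H(n)-n}.
\]
Otherwise $\ln(n/m)\le3\ln\ln n$. Since $m$ and $\Delta$ are $O(\mu)$, Lemma \ref{lem:R} gives
\begin{align*}
\ln|\Omega_\tau|&\le(N-rm-\Delta)\ln m+O(\mu\ln\ln n)\\
&=N\ln m-rm\ln n-\Delta\ln n+O(\mu\ln\ln n).
\end{align*}
Substituting $m=\xi m_0$ and $rm\ln n=\xi N$ gives $H(n)-N(\xi-1-\ln\xi)+O(\mu\ln\ln n)$.
\end{proof}

\begin{thm}\label{thm:main}
For every $r\ge2$, formula \eqref{eq:main} holds. It also holds with $a_n^C(FS_r)$ replaced by $f(n,r)$, or by the number of isomorphism types of nilpotent $r$-generated semigroups of order $n$.
\end{thm}

\begin{proof}
As $\xi-1-\ln\xi\ge0$, Lemma \ref{lem:types} shows that there are at most $e^{H(n)+O(\mu\ln\ln n)}$ tame congruences. The others are negligible by Proposition \ref{prop:tame}. Theorem \ref{thm:lower} gives the lower bound. Each isomorphism type arises from at least one and at most $n^r$ congruences, and the factor $n^r$ is absorbed by the error term.
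\end{proof}

\begin{cor}
For $r\ge2$ we have $\ln f(n,r)\sim\ln a_n^C(FS_r)\sim(r-1)n\ln n$. In particular $FS_r$ has congruence growth of strict type $n^n$, and $f(n,r)$ has no exponential upper bound.
\end{cor}

\begin{cor}
For $r\ge2$, the sequence $f(n,r)^{1/(r-1)n}\cdot(\ln n)/n$ does not converge. Its limit points form the interval
\[
\left[\frac{r-1}{e\,r^{1+\max\psi}},\ \frac{r-1}{e\,r}\right].
\]
\end{cor}

\begin{proof}
Every point of $[0,1]$ is a limit point of $\alpha$ as $n\to\infty$. The function $\psi$ is continuous, vanishes at $0$ and $1$, and is positive in between.
\end{proof}

For $r=2$ the maximum of $\psi$ is $\psi(1/2)=\frac23\ln2$, and the interval is approximately $[0.1335,\,0.1839]$. The quantity $n/(2e\ln n)$ does not reach $3$ until $n$ is about $70$, which helps to explain why the values computed in \cite{BFS} looked exponential.

\section{Typical semigroups}\label{sec:typical}

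The proof of the upper bound also describes a typical quotient. If $S$ has order $n$ and $r$ generators, then the $rn$ products $sg$, with $s\in S$ and $g$ a generator, must cover all the elements that are not generators. So at most $N+o(n)$ of these products can lie in a set of size $o(n)$. Almost every semigroup comes close to this extreme.

\begin{thm}\label{thm:typical}
Let $r\ge2$ and $0<\eta<1$. There is $c>0$ such that, for large $n$, all but a proportion $e^{-cn}$ of the congruences $\rho\in\Cong_n(FS_r)$ have the following property. The semigroup $S=FS_r/\rho$ has a subset $U$ and an element $z$ such that
\begin{enumerate}
\item $(1-\eta)\dfrac{r-1}{r}\dfrac{n}{\ln n}\le|U|\le(1+\eta)\dfrac{r-1}{r}\dfrac{n}{\ln n}$;
\item $sg=gs=z$ for all $s\in U$ and $g\in X$;
\item $sg\in U$ for at least $(1-\eta)(r-1)n$ pairs $(s,g)\in S\times X$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:lower} and Lemma \ref{lem:types}, the sum of $|\Omega_\tau|$ over all types is at most $e^{o(n)}a_n^C(FS_r)$. The same results show that congruences which are not tame, or whose type has $|m/m_0-1|>\eta/2$, form an exponentially small proportion. Fix one of the remaining types $\tau$. It suffices to show that the congruences of type $\tau$ without the stated property occupy an exponentially small proportion of $\Omega_\tau$, uniformly in $\tau$. In a random element $\phi$ of $\Omega_\tau$, the values on $R\setminus R'$ are independent and uniform on $T$.

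Call a rule free if it is regular and lies outside $V\cup R'$. This depends only on $\tau$. Free rules belong to $R\setminus R'$, and all but $O(\mu)$ rules are free. There are at least $|M|/r$ words $x$ of the form $\suf(u)$ with $u\in M$. If $u$ is regular then every $xb$ is a rule, and if one of these is regular then every $ax$ is a rule. Hence for all but $O(\mu)$ of these words $x$, all the words $ax$ and $xb$ are free rules. It follows that for each $a,b\in X$ we can fix $c_1n$ or more pairwise disjoint overlaps $(ax,xb)$ consisting of free rules, where $c_1>0$ depends only on $r$. These overlaps are clean.

Let $\delta$ be a small constant with $0<2r\delta\le\eta/4$. For $W\subseteq V$, let $p_b$ be the proportion of $t\in T$ with $tb\in W$, and let $q_a$ be the proportion with $at\in W$. Call $W$ light if all these $2r$ numbers are less than $\delta$, and heavy if they all exceed $1-\delta$. For $p,q\in[0,1]$, the number $p(1-q)+q(1-p)$ is at least each of $\min\{p,1-p\}$, $\min\{q,1-q\}$ and $|p-q|$. So if $W$ is neither light nor heavy, there are $a,b\in X$ with
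\[
p_b(1-q_a)+q_a(1-p_b)\ge\delta .
\]
For each of the fixed overlaps $(ax,xb)$, the left side is the probability that exactly one word of its equation lies in $W$. This cannot happen when $W$ is a union of components of $G$. As the overlaps are disjoint, after discarding a proportion at most $2^{|V|}(1-\delta)^{c_1n}$ of $\Omega_\tau$ we may assume that every union of components is light or heavy.

We also discard those $\phi$ for which some subset of $T$ of size at most $2r\delta m$ contains the values of more than $\eta N/2$ rules of $R\setminus R'$. Their proportion is at most $2^m2^{|R|}(2r\delta)^{\eta N/2}$. Since $|V|$ and $m$ are $o(n)$, both discarded proportions are exponentially small when $\delta$ is small enough.

Take a remaining congruence, and add the components of $G$ one at a time, starting from the light set $\emptyset$ and ending with the heavy set $V$. At some step the union changes from light to heavy. The component $W$ added at this step has all its proportions greater than $1-2\delta>\delta$, so it is heavy. Let $z$ be the element of $S$ represented by the words of $W$, and let $U$ be the set of $t\in T$ with $tX\cup Xt\subseteq W$, regarded as a subset of $S$. Then (2) holds, and $|T\setminus U|\le2r\delta m$ gives (1). At least $|R\setminus R'|-\eta N/2=(1-\eta/2)N-O(\mu)$ rules have values in $U$. All but at most $r$ of them lie in $F^+X$, which gives (3).
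\end{proof}

By \eqref{eq:f}, after decreasing $c$ the same conclusion holds for all but a proportion $e^{-cn}$ of the isomorphism types of $r$-generated semigroups of order $n$, and for every choice of $r$ generators.

\section{Further work}

Theorem \ref{thm:main} shows that nilpotent semigroups account for $f(n,r)$ up to a factor $e^{o(n)}$, and Theorem \ref{thm:typical} shows that a typical semigroup shares their main feature. Neither says that almost all $r$-generated semigroups are nilpotent, and we have not proved that the element $z$ is typically a zero. Does the proportion of nilpotent semigroups tend to $1$? Deciding this seems to require estimates accurate to a polynomial factor.

When $n$ exceeds $r+\dots+r^{k-1}$ by about $m_0$, the construction of Theorem \ref{thm:lower} needs no boundary. For such $n$ one may hope for a true asymptotic formula, with the number of partitions of $X^k$ into $n-1-(r+\dots+r^{k-1})$ blocks as its main term.

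It would also be interesting to have a linear version of Section \ref{sec:overlap}, which could be used to count ideals of finite codimension in a free algebra over a finite field, or normal subgroups of a free pro-$p$ group.

\begin{thebibliography}{99}

\bibitem{ACMT} M.~Anagnostopoulou-Merkouri, R.~Cirpons, J.~D.~Mitchell and M.~Tsalakou, Computing finite index congruences of finitely presented semigroups and monoids, arXiv:2302.06295.

\bibitem{BFS} A.~Bailey, M.~Finn-Sell and R.~Snocken, Subsemigroup, ideal and congruence growth of free semigroups, \emph{Israel J. Math.} 215 (2016). Numbering refers to arXiv:1409.2444.

\bibitem{BO} R.~V.~Book and F.~Otto, \emph{String-Rewriting Systems}, Springer, 1993.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

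\bibitem{FMMT} R.~Feldmann, B.~Monien, P.~Mysliwietz and S.~Tsch\"oke, A better upper bound on the bisection width of de Bruijn networks, in \emph{STACS 97}, Lecture Notes in Comput. Sci. 1200, Springer, 1997.

\bibitem{KRS} D.~J.~Kleitman, B.~R.~Rothschild and J.~H.~Spencer, The number of semigroups of order $n$, \emph{Proc. Amer. Math. Soc.} 55 (1976), 227--232.

\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, \emph{J. Algebra} 238 (2001), 194--199.

\bibitem{LS} A.~Lubotzky and D.~Segal, \emph{Subgroup Growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

\bibitem{Mann} A.~Mann, Enumerating finite groups and their defining relations, \emph{J. Group Theory} 1 (1998), 59--64.

\bibitem{She} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\end{thebibliography}

\end{document}
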